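\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Fav}{\operatorname{Fav}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the power law for the gasket]{Buffon's needle rarely lands near the $1$-dimensional Sierpinski gasket: a short proof of the power law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bond and Volberg showed that the Favard length of the $n$-th partial $1$-dimensional Sierpinski gasket is at most $Cn^{-c}$ for some $c>0$. We give a short self-contained proof, valid for every $c<1/10$. Discs are discarded as soon as their projections form a tall stack, and one telescoping sum of Fej\'er energies shows that few discs survive. No maximal function, $L^2$ theory of the multiplicity function, or integration of Riesz products is needed.
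\end{abstract}

\maketitle

\section{Definitions and result}
\label{result}

Write $\proj_\theta z:=\re(ze^{-i\theta})$ for $z\in\C$, and $|\cdot|$ for Lebesgue measure on $\R$. A bounded open set $U\subset\C$ has \textbf{Favard length}
$$\Fav(U):=\frac1\pi\int_0^\pi|\proj_\theta U|\,d\theta .$$
This is proportional to the probability that a random line, \textbf{Buffon's needle}, meets $U$.

Put $\omega_a:=e^{i\pi(\frac12+\frac23a)}$ for $a\in\{-1,0,1\}$. To a word $\alpha\in\{-1,0,1\}^n$ attach the open disc $D_\alpha$ with radius $3^{-n}$ and center $z_\alpha$, and let
$$z_\alpha:=\sum_{k=1}^n3^{-k}\omega_{\alpha_k},\qquad \G_n:=\bigcup_{\alpha\in\{-1,0,1\}^n}D_\alpha .$$
If $\beta$ extends $\alpha$, then $D_\beta\subset D_\alpha$. So the sets $\G_n$ decrease, and $|\proj_\theta\G_n|\le2$. Their intersection is the $1$-dimensional Sierpinski gasket, whose $\frac123^{-n}$-neighborhood lies in $\G_n$. Throughout, $C$ denotes an absolute constant that may change from line to line.

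\begin{theorem}\label{main}
For all $n\ge2$,
$$\Fav(\G_n)\le C\Big(\frac{\log n}{n}\Big)^{1/10}.$$
In particular, $\Fav(\G_n)=O(n^{-c})$ for every $c<1/10$.
\end{theorem}

The power law for the gasket is due to Bond and Volberg \cite{BV1,BV2}. The parameters in their note \cite{BV2} give $c<1/14$. In \cite{BV3} they state the range $c<1/12$, and extend it in a remark to $c<1/11.262$. These proofs follow the method that Nazarov, Peres and Volberg \cite{NPV} created for the four-corner Cantor set; see \cite{L} for a survey. For the four-corner set, Marshall and Uriarte-Tuero \cite{MU} have recently obtained the nearly sharp bound $Cn^{-1}\log^An$ by a much longer argument. The lower bound $\Fav(\G_n)\ge C^{-1}n^{-1}\log n$ is in \cite{BaV}. Our aim here is simplicity, and we do not try to optimize the exponent.

Let $\alpha_1,\alpha_2,\dots$ be independent and uniform in $\{-1,0,1\}$, and let $\mu_\theta$ be the distribution of
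$$X:=\sum_{k\ge1}3^{-k}\proj_\theta\omega_{\alpha_k}.$$
With the convention $\widehat\sigma(\xi)=\int e^{-ix\xi}\,d\sigma(x)$, we have
\begin{equation}\label{self}
\widehat{\mu_\theta}(3\xi)=\varphi_\theta(\xi)\,\widehat{\mu_\theta}(\xi),\qquad
\varphi_\theta(\xi):=\frac13\sum_{a=-1}^1e^{-i\xi\proj_\theta\omega_a}.
\end{equation}
We will need to know only one thing about a direction $\theta$, the number
$$\eta(\theta,R):=\min_{|\xi|\le R}|\widehat{\mu_\theta}(\xi)| .$$

\section{General philosophy}
\label{phil}

Fix $\theta$ and $R=3^m$, and go through the construction $m$ generations at a time. Whenever about $R$ discs project to the same place, discard them. The discarded discs have a projection of length $O(1/R)$, so it remains to see that few discs survive.

The projected centers of the survivors form a sparse atomic measure. Such a measure has a definite amount of Fourier energy in the next band of frequencies. If $\eta(\theta,R)$ is not too small, the surviving part of $\mu_\theta$ inherits some of this energy, and so gains energy in every round. But sparseness also bounds the energy from above. Hence the surviving mass must decay. This leads to the following estimate.

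\begin{theorem}\label{onedir}
Let $m,N\ge1$ be integers and $R=3^m$. If $\eta:=\eta(\theta,R)>0$, then
$$|\proj_\theta\G_{mN}|\le\frac{66}{R}+\frac{4R}{N\eta^2}.$$
\end{theorem}

For the gasket, $\widehat{\mu_\theta}(\xi)$ can be very small only when $\xi e^{i\theta}$ is close to a nonzero point of a fixed planar lattice. Most lines through the origin stay away from these points for a long time.

\begin{theorem}\label{mostdir}
Let $R=3^m$, $m\ge1$, and $E:=\{\theta\in[0,\pi]:\eta(\theta,R)<R^{-4}\}$. Then $|E|\le C/R$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N=R^{10}$ in Theorem \ref{onedir}. For $\theta\notin E$ it gives $|\proj_\theta\G_{mN}|\le70/R$, so
$$\Fav(\G_{mN})\le\frac{70}{R}+\frac2\pi|E|\le\frac CR .$$
We may assume $n\ge3^{10}$. Choose the largest $m$ with $m3^{10m}\le n$. Then $\G_n\subset\G_{mN}$, and $n<(m+1)3^{10}R^{10}\le CR^{10}\log n$. Thus $1/R\le C(n^{-1}\log n)^{1/10}$.
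\end{proof}

Three ingredients below come from earlier work. The telescoping product in Section \ref{small} is a form of the triple-angle observation of \cite{BV2}. Bounding an energy from below by its diagonal terms is Salem's trick, as used in \cite{NPV}. Stopping at the first tall stack appears in \cite{NPV} and is central to \cite{MU}, where the mass of a stopped square is spread uniformly and the lost Fourier factors are then recovered.

The simplification has two sources. First, we delete the stopped mass and pay for it in the energy. This keeps an exact convolution structure in every round. It replaces both combinatorial theorems of \cite{BV1,BV2} (the $L^2$ bound for the multiplicity function and the propagation of stacks by the maximal theorem), as well as their Carleson-type lemma. Second, outside $E$ there is no set of small values at all, so nothing has to be integrated over such a set.

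\section{Locating small values of $\widehat{\mu_\theta}$}
\label{small}

Here we prove Theorem \ref{mostdir}. If $|u|=|v|=|w|=1$, then
$$|u^2+uv+v^2|=\big||u+v|^2-1\big|=\big(|u+v|+1\big)\,\big||u+v|-|w|\big|\le3|u+v+w|,$$
and therefore $|u^3-v^3|\le3\,|u+v+w|\,|u-v|$. Apply this to the three exponentials in $\varphi_\theta$. It shows that
$$d(\xi):=\max_{a,b}\big|e^{-i\xi\proj_\theta\omega_a}-e^{-i\xi\proj_\theta\omega_b}\big|
\quad\text{satisfies}\quad d(3\xi)\le9\,|\varphi_\theta(\xi)|\,d(\xi).$$
Since $\mu_\theta$ is supported in $[-1,1]$, we have $|\widehat{\mu_\theta}|\ge\cos1>\frac12$ on $[-1,1]$. Iterating $m$ times, and using $d\le2$ and \eqref{self}, we get
\begin{equation}\label{tele}
d(\xi)\le2\cdot9^m\prod_{k=1}^m|\varphi_\theta(3^{-k}\xi)|
=2R^2\,\frac{|\widehat{\mu_\theta}(\xi)|}{|\widehat{\mu_\theta}(\xi/R)|}
\le4R^2|\widehat{\mu_\theta}(\xi)|,\qquad|\xi|\le R.
\end{equation}

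Let $\theta\in E$, and pick $|\xi|\le R$ with $|\widehat{\mu_\theta}(\xi)|<R^{-4}$. Then $|\xi|>1$, and $d(\xi)<4R^{-2}$ by \eqref{tele}. Put $\zeta:=\xi e^{i\theta}$, so that $\xi\proj_\theta\omega=\langle\zeta,\omega\rangle$, the inner product in $\R^2$. Both numbers $\langle\zeta,\omega_{\pm1}-\omega_0\rangle$ are then within $2\pi R^{-2}$ of $2\pi\Z$. The two vectors $\omega_{\pm1}-\omega_0$ are linearly independent, so $\zeta$ is within $C_1R^{-2}$ of a point $\gamma$ of the lattice
$$\Gamma:=\{\gamma\in\C:\ \langle\gamma,\omega_{1}-\omega_0\rangle\in2\pi\Z,\ \ \langle\gamma,\omega_{-1}-\omega_0\rangle\in2\pi\Z\},$$
where $C_1$ is absolute. We may assume $C_1R^{-2}<1$, since the theorem is trivial for bounded $R$. Then $0<|\gamma|\le2R$.

For a given $\gamma\neq0$, the line $e^{i\theta}\R$ passes within $C_1R^{-2}$ of $\gamma$ only if $|\sin(\theta-\arg\gamma)|\le C_1R^{-2}/|\gamma|$. Hence
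$$|E|\le\frac{\pi C_1}{R^2}\sum_{\gamma\in\Gamma,\ 0<|\gamma|\le2R}\frac1{|\gamma|}\le\frac CR,$$
because $\Gamma$ has $O(r^2)$ nonzero points of modulus at most $r$. This proves Theorem \ref{mostdir}. \qed

\section{Discarding the stacks}
\label{stacks}

Here we prove Theorem \ref{onedir}. Fix $\theta$, and write $x_\alpha:=\proj_\theta z_\alpha$ and $K:=R/22$. We may assume $K\ge1$, since otherwise $66/R>2$.

\subsection*{The survivors}
A \textbf{$j$-cell} is an interval $[lR^{-j},(l+1)R^{-j})$ with $l\in\Z$. We define sets $W_j$ of words of length $mj$, starting from the set $W_0$ that consists of the empty word. The \emph{candidates} in round $j\ge1$ are all extensions of words of $W_{j-1}$ by $m$ letters. A $j$-cell is \emph{crowded} if it contains $x_\alpha$ for more than $K$ candidates $\alpha$. Discard every candidate whose $x_\alpha$ lies in a crowded cell, and let $W_j$ consist of the others. Put $p_j:=R^{-j}\,\#W_j$, so that $1=p_0\ge p_1\ge\cdots$.

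Round $j$ discards $R^j(p_{j-1}-p_j)$ words, so at most $R^j(p_{j-1}-p_j)/K$ cells are crowded. The discs of these words project into the concentric triples of the crowded cells, a set of length at most $3(p_{j-1}-p_j)/K$. Each disc of $\G_{mN}$ either belongs to a word of $W_N$ or lies in a disc discarded in some round $j\le N$. Summing over $j$,
\begin{equation}\label{cover}
|\proj_\theta\G_{mN}|\le\frac3K+2p_N=\frac{66}R+2p_N .
\end{equation}

To estimate $p_N$ we use two measures of mass $p_j$:
$$\nu_j:=R^{-j}\sum_{\alpha\in W_j}\delta_{x_\alpha},\qquad
\sigma_j(A):=\mathbb P\big(X\in A\text{ and }(\alpha_1,\dots,\alpha_{mj})\in W_j\big).$$
Clearly $\sigma_{j+1}\le\sigma_j$. By independence of the letters, $\sigma_j$ is the convolution of $\nu_j$ with the distribution of $R^{-j}X$. In particular,
\begin{equation}\label{conv}
\widehat{\sigma_j}(\xi)=\widehat{\nu_j}(\xi)\,\widehat{\mu_\theta}(R^{-j}\xi).
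\end{equation}

\subsection*{The energy}
For $s>0$ consider the Fej\'er kernel
$$F_s(x):=\int_\R\Big(1-\frac{|\xi|}s\Big)_+e^{ix\xi}\,d\xi=s\Big(\frac{\sin(sx/2)}{sx/2}\Big)^2\ge0 .$$
The \textbf{energy} of a finite positive measure $\sigma$ is
$$I_s(\sigma):=\int F_s*\sigma\,d\sigma=\int_\R\Big(1-\frac{|\xi|}s\Big)_+|\widehat\sigma(\xi)|^2\,d\xi .$$
If $s\ge R^j$ and $|x|\ge lR^{-j}$, then $F_s(x)\le s\min(1,4/l^2)$. Also, every $j$-cell has $\nu_j$-measure at most $KR^{-j}$. Summing over the cells, we find
$$F_s*\nu_j\le sKR^{-j}\Big(1+2\Big(3+\sum_{l\ge3}\frac4{l^2}\Big)\Big)\le11\,sKR^{-j}.$$
Convolution with a probability measure preserves this bound. Thus, at every point of $\R$,
\begin{equation}\label{sup}
F_s*\nu_j\le\tfrac12\,sR^{1-j}\quad\text{and}\quad F_s*\sigma_j\le\tfrac12\,sR^{1-j}\qquad(s\ge R^j).
\end{equation}

\subsection*{One round}
Let $s=R^j$. We first raise the frequency from $s$ to $Rs$, and then pass from $\sigma_j$ to $\sigma_{j+1}$.

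Keeping only the diagonal terms gives $I_{Rs}(\nu_j)\ge\#W_j\cdot R^{-2j}F_{Rs}(0)=Rp_j$, while \eqref{sup} gives $I_s(\nu_j)\le\frac12Rp_j$. The weight $(1-\frac{|\xi|}{Rs})_+-(1-\frac{|\xi|}s)_+$ is nonnegative and supported in $|\xi|\le Rs$. On that interval $|\widehat{\sigma_j}|\ge\eta|\widehat{\nu_j}|$ by \eqref{conv}. So raising the frequency gains energy:
\begin{equation}\label{gain}
I_{Rs}(\sigma_j)-I_s(\sigma_j)\ge\eta^2\big(I_{Rs}(\nu_j)-I_s(\nu_j)\big)\ge\tfrac12\eta^2R\,p_j .
\end{equation}
Since $F_{Rs}$ is even and $\sigma_{j+1}\le\sigma_j$, the bound \eqref{sup} also controls the energy lost by discarding:
\begin{equation}\label{loss}
I_{Rs}(\sigma_j)-I_{Rs}(\sigma_{j+1})=\int F_{Rs}*(\sigma_j+\sigma_{j+1})\,d(\sigma_j-\sigma_{j+1})\le R^2(p_j-p_{j+1}).
\end{equation}

\subsection*{All rounds}
Put $e_j:=I_{R^j}(\sigma_j)$. Then $0\le e_j\le\frac12Rp_j$ by \eqref{sup}. Combining \eqref{gain} and \eqref{loss},
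$$\tfrac12\eta^2R\,p_j\le e_{j+1}-e_j+R^2(p_j-p_{j+1}).$$
Sum over $0\le j<N$. The right side telescopes, and $p_j\ge p_N$, so
$$\tfrac12\eta^2RN\,p_N\le\tfrac12Rp_N+R^2(1-p_N)\le R^2 .$$
Hence $p_N\le2R/(N\eta^2)$. Inserting this in \eqref{cover} proves Theorem \ref{onedir}, and with it Theorem \ref{main}. \qed

\section{The general case}
\label{general}

Consider $k$ maps $z\mapsto z/k+c_l$ that send the unit disc into itself. Section \ref{stacks} uses only the nesting of the discs and the independence of the letters. So Theorem \ref{onedir} holds for these maps too, with $R=k^m$ and the same proof.

If $k=3$ and the $c_l$ are not collinear, Section \ref{small} also applies, with a different lattice $\Gamma$. Theorem \ref{main} therefore holds for all such gaskets, with $C$ depending on the $c_l$.

For $k\ge4$, the function $\widehat{\mu_\theta}$ may have real zeros in every direction, as it does for the four-corner set. Then $\eta(\theta,R)=0$ for large $R$, and our argument gives no decay. In particular, we do not reprove the separate bound $Ce^{-c\sqrt{\log n}}$ for arbitrary $k$, which is stated in \cite{BV2} and proved in \cite{BV3}.

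\begin{thebibliography}{9}

\bibitem{BaV} M. Bateman and A. Volberg, \emph{An estimate from below for the Buffon needle probability of the four-corner Cantor set}, arXiv:0807.2953.

\bibitem{BV1} M. Bond and A. Volberg, \emph{The power law for Buffon's needle landing near the Sierpinski gasket}, arXiv:0911.0233.

\bibitem{BV2} M. Bond and A. Volberg, \emph{Buffon needle lands in $\epsilon$-neighborhood of a $1$-dimensional Sierpinski Gasket with probability at most $|\log\epsilon|^{-c}$}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 653--656; arXiv:0912.5095.

\bibitem{BV3} M. Bond and A. Volberg, \emph{Buffon's needle landing near Besicovitch irregular self-similar sets}, arXiv:0912.5111.

\bibitem{L} I. {\L}aba, \emph{Recent progress on Favard length estimates for planar Cantor sets}, arXiv:1212.0247.

\bibitem{MU} C. Marshall and I. Uriarte-Tuero, \emph{The Favard length of the four-corner Cantor set}, arXiv:2612.32861.

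\bibitem{NPV} F. Nazarov, Y. Peres and A. Volberg, \emph{The power law for the Buffon needle probability of the four-corner Cantor set}, Algebra i Analiz \textbf{22} (2010), no.~1, 82--97; arXiv:0801.2942.

\end{thebibliography}

\end{document}
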